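\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,a4wide,esint,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Attainment of boundary data in the vectorial least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the H\"older and fractional Sobolev classes of boundary data for which the least gradient problem for maps into $\R^N$, $N\ge2$, is solvable on a smooth domain in $\R^n$ with positive mean curvature. In contrast with the scalar case, continuity is not enough: all data in $C^{0,\gamma}$ are attained if and only if $\gamma>1/2$. All data in $W^{\alpha,p}$ are attained if and only if $\alpha\ge\max\{\frac12,\frac1p\}$ when $n\ge3$, and $\alpha\ge\max\{\frac12,\frac14+\frac1{2p}\}$ when $n=2$. Both directions are proved by convex duality. The positive results also hold for the integrand $\sqrt{1+|\nabla u|^2}$.
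\end{abstract}

\section{Introduction}

The least gradient problem asks for a map of smallest total variation with given boundary values. For a bounded smooth domain $\Omega\subset\R^n$, $n\ge2$, and $f\in L^1(\partial\Omega)^N$, it reads
\begin{equation}\label{LGP}
\min\big\{|Du|(\Omega)\ \big|\ u\in BV(\Omega)^N,\ u=f\text{ on }\partial\Omega\big\}.
\end{equation}
Matrices carry the Frobenius norm, and the boundary condition is meant in the sense of traces. Since traces can be lost in weak limits, the direct method only produces a minimiser of the relaxed functional
\begin{equation}\label{relaxed}
\cF(u):=\int_\Omega\varphi(|\nabla u|)\dd x+|D^su|(\Omega)+\int_{\partial\Omega}|u-f|
\end{equation}
with $\varphi(t)=t$. Problem \eqref{LGP} has a solution exactly when some minimiser of $\cF$ \emph{attains} $f$, that is, has trace $f$. The same question arises for other integrands, notably for $\varphi(t)=\sqrt{1+t^2}-1$.

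For $N=1$ and domains of positive mean curvature, continuous data are always attained. This is due to Miranda \cite{Miranda} for the area and to Sternberg, Williams and Ziemer \cite{SWZ} for the total variation. Continuity almost everywhere also suffices \cite{Gorny,Kline}. Some condition is needed, since Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose indicator is not attained.

For $N\ge2$ neither level sets nor a comparison principle are available, and much less is known. Beck and Schmidt \cite{BS13} studied uniqueness and its relation to non-attainment for the integrand $\sqrt{1+|\nabla u|^2}$. The closest earlier work is that of Meyer \cite{Meyer}. Under mean convexity assumptions he obtains attainment of data in $BV$, or in $W^{\alpha,p}$ with $\alpha p\ge2$, by a method which also applies to systems with quasi-isotropic integrands. He also gives smooth counterexamples for systems without quasi-isotropy. To our knowledge, it has remained open whether continuous data are always attained in \eqref{LGP} when $N\ge2$, and what the optimal regularity of the data is.

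In this paper we answer both questions. Set
\begin{equation}\label{threshold}
\alpha_n(p):=\begin{cases}\max\{\frac12,\frac14+\frac1{2p}\}&\text{if }n=2,\\[3pt]\max\{\frac12,\frac1p\}&\text{if }n\ge3.\end{cases}
\end{equation}
Suppose that $N\ge2$ and that the mean curvature of $\partial\Omega$ is positive almost everywhere. We prove in Theorem~\ref{thm:main} that \emph{problem \eqref{LGP} is solvable for all $f\in W^{\alpha,p}(\partial\Omega)^N$ if and only if $\alpha\ge\alpha_n(p)$, and for all $f\in C^{0,\gamma}(\partial\Omega)^N$ if and only if $\gamma>1/2$}. Our counterexamples are all H\"older continuous, and they exist on every smooth domain, including the ball. Thus the theorem of Sternberg, Williams and Ziemer has no vectorial counterpart.

For $p<4$ our range of exponents is strictly larger than the range $\alpha p\ge2$, and it contains $H^{1/2}$. For $p>4$ the range $\alpha p\ge2$ contains pairs with $\alpha<1/2$, and our examples show that these must be excluded for systems. In other words, no condition on the product $\alpha p$ alone is sufficient when $N\ge2$. No result of \cite{Meyer} is used below.

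Here is the heuristic reason for the exponent $1/2$. The solution of the dual problem is a divergence-free matrix field of norm at most one. Wherever $u\neq f$, its boundary flux is the unit vector $(f-u)/|f-u|$. Positive mean curvature compresses this flux by a factor of about $1+Hs$ at depth $s$, so the flux has to lose length by cancellation. A continuous scalar flux of modulus one is locally constant and cannot do so. A unit vector field can: averaging it at scale $s$ shortens it by the \emph{square} of its oscillation. The two effects balance at H\"older exponent $1/2$.

We use the optimality conditions in the form of equality in Young's inequality. This goes back to \cite{ET}; see \cite{BS15,MRS} for Dirichlet problems in $BV$, and \cite{GLM} for a formulation as an identity between measures. The quadratic estimate for averages is of the kind used in \cite{CET}. For the smaller values of $p$, the data oscillate only on a sparse set, and the flux has to be steered towards it. We do this with the logarithmic gradient of a ground state, a device familiar from Barta's inequality \cite{Barta}.

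Section~\ref{sec:prelim} contains notation and standard facts. In Section~\ref{sec:results} we prove one criterion for attainment and one for non-attainment. In Section~\ref{sec:particular} we apply them to H\"older and Sobolev data.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^n$ is bounded, open and connected, with $C^\infty$ boundary, and $d:=n-1$. Integrals and null sets on $\partial\Omega$ refer to $\mathcal H^d$. We write $u$ also for the trace of $u\in BV(\Omega)^N$. For $x\in\partial\Omega$ we put $\Delta_r(x):=\{y\in\partial\Omega: |y-x|<r\}$, while $B_r(y)$ and $B_r=B_r(0)$ are balls in $\R^d$. For a non-zero vector or matrix $w$ we write $\hat w:=w/|w|$, and $\hat0:=0$.

Let $s:=\dist(\cdot,\partial\Omega)$. We identify a collar $\{s<s_0\}$ of the boundary with $\partial\Omega\times(0,s_0)$ by means of normal coordinates $(y,s)$. The field $X:=-\nabla s$ is smooth on the closed collar and has length one. On $\partial\Omega$ it is the outer normal, and $H:=\Div X$ is the mean curvature.

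The integrand $\varphi\colon[0,\infty)\to[0,\infty)$ is assumed to be convex, with
\begin{equation}\label{phi}
t-C_0\le\varphi(t)\le t\qquad\text{for all }t\ge0
\end{equation}
for some $C_0\ge0$. Its conjugate $\varphi^*(\tau)=\sup_{t\ge0}(t\tau-\varphi(t))$ is non-negative, and is infinite for $\tau>1$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The functional $\cF$ has a minimiser in $BV(\Omega)^N$. Its minimum equals its infimum over maps in $W^{1,1}(\Omega)^N$ with trace $f$ \cite{GMS}, \cite[Appendices A and B]{Bildhauer}.
\item[(F2)] For every $u\in BV(\Omega)^N$ there are $u_j\in W^{1,1}(\Omega)^N$ with the same trace as $u$, such that $u_j\to u$ in $L^1$ and $\cF(u_j)\to\cF(u)$. This is area-strict approximation \cite[Appendix B]{Bildhauer} combined with Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}.
\item[(F3)] If $u\in BV(\Omega)^N$, then $|Du|(\{x'\in\Omega:|x'-x|<r\})=o(r^d)$ as $r\to0$, for a.e.\ $x\in\partial\Omega$ \cite[Theorem 2.56]{AFP}.
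\end{itemize}

Our two criteria are stated in terms of the following measures of oscillation. Let $\Phi(a):=\sqrt{1+a^2}-1$. This function is convex and comparable to $\min\{a,a^2\}$, and $\Phi(a)\le a^p$ for $1\le p\le2$.

\begin{defn}
For $f\in L^1(\partial\Omega)^N$, $x\in\partial\Omega$ and $r>0$, we set
\[
\omega_f(x,r):=\fint_{\Delta_r(x)}\fint_{\Delta_{r^2}(y)}\Phi(|f(y')-f(y)|)\dd y'\dd y.
\]
\end{defn}

\begin{defn}
For a measurable $e\colon\R^d\to\R^N$ with $|e|\le1$ and for $h>0$, we set
\begin{gather*}
W_h[e](y):=1-\Big|\fint_{B_h(y)}e\Big|^2=\fint_{B_h(y)}\fint_{B_h(y)}\big(1-e(y')\cdot e(y'')\big)\dd y'\dd y'',\\
\Lambda_h(e):=\inf\Big\{\int_{\R^d}h^2|\nabla v|^2+W_h[e]\,v^2\ \Big|\ v\in C_c^\infty(\R^d),\ \int_{\R^d}v^2=1\Big\}.
\end{gather*}
\end{defn}

The function $W_h[e]$ is Lipschitz and takes values in $[0,1]$. The integrand in its second expression is non-negative.

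\section{Results}\label{sec:results}

We begin with the optimality conditions and a pointwise inequality for matrices. These lead to the criterion for attainment. The last subsection goes in the opposite direction, and constructs solutions of the dual problem which rule out attainment.

\subsection{Preliminary lemmata}

For $z,\xi\in\R^{N\times n}$ with $|z|\le1$, let
\[
D(z,\xi):=\varphi(|\xi|)+\varphi^*(|z|)-z:\xi
\]
be the gap in Young's inequality. Note that $D(z,\xi)\ge|z||\xi|-z:\xi\ge0$.

\begin{lem}\label{lem:dual}
There exist $z\in L^\infty(\Omega)^{N\times n}$ and $\zeta\in L^\infty(\partial\Omega)^N$ with $|z|\le1$, $|\zeta|\le1$ and
\begin{equation}\label{green}
\int_\Omega z:\nabla v\dd x=\int_{\partial\Omega}\zeta\cdot v\qquad\text{for all }v\in W^{1,1}(\Omega)^N,
\end{equation}
which have the following property. If $u$ minimises $\cF$ and $u_j$ are as in {\rm(F2)}, then
\begin{equation}\label{extremality}
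\int_\Omega D(z,\nabla u_j)\dd x\to0\qquad\text{and}\qquad\zeta\cdot(f-u)=|f-u|\quad\text{a.e.\ on }\partial\Omega.
\end{equation}
\end{lem}

\begin{proof}
On $W^{1,1}(\Omega)^N$, the functional $\cF$ is the composition of the bounded linear map $v\mapsto(\nabla v,v|_{\partial\Omega})$ with a continuous convex functional on $L^1(\Omega)^{N\times n}\times L^1(\partial\Omega)^N$. By Fenchel duality \cite[Chapter III, Theorem 4.1]{ET}, its infimum equals the maximum of
\[
\int_{\partial\Omega}f\cdot\zeta-\int_\Omega\varphi^*(|z|)\dd x
\]
over pairs with $|z|\le1$, $|\zeta|\le1$ satisfying \eqref{green}. Fix a maximising pair. By (F1) and \eqref{green},
\[
\cF(u_j)-\min\cF=\int_\Omega D(z,\nabla u_j)\dd x+\int_{\partial\Omega}\big(|f-u|-\zeta\cdot(f-u)\big).
\]
The left-hand side tends to zero, and both integrands on the right are non-negative.
\end{proof}

We shall test \eqref{green} with a regularised unit vector. For $\delta\in(0,1]$, $\rho\ge0$ and $w\in\R^N$, put
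\[
\sigma(\rho):=\frac{\rho^2}{\delta^2+\rho^2},\qquad\Gamma(w):=\sigma(|w|)\,\hat w.
\]
Then $\Gamma$ is of class $C^1$, with $\Gamma'(0)=0$ and
\[
\Gamma'(w)=\sigma'(|w|)\,\hat w\otimes\hat w+\frac{\sigma(|w|)}{|w|}\,(I-\hat w\otimes\hat w).
\]
A direct computation gives
\begin{equation}\label{sigma}
0\le\sigma'(\rho)\le\frac{2\sigma(\rho)}\rho\le\frac{2\sqrt{\sigma(\rho)}}\delta .
\end{equation}
In particular, the operator norm of $\Gamma'(w)$ is at most $2\sqrt{\sigma(|w|)}/\delta$. The vanishing of $\sigma$ to exactly second order is what makes both bounds in \eqref{sigma} hold, and we will need both.

\begin{lem}\label{lem:kato}
Let $w\in\R^N$, $\xi,z\in\R^{N\times n}$, $|z|\le1$, and $D=D(z,\xi)<\infty$. Then
\[
z:(\Gamma'(w)\xi)\ge\sigma'(|w|)\big(|\xi^T\hat w|-C_0\big)-\frac2\delta\Big(D+\sqrt{2D|\xi|}\Big).
\]
\end{lem}

\begin{proof}
We may assume that $w\ne0$ and $\xi\ne0$. Write $a=|\xi^T\hat w|$, $b^2=|\xi|^2-a^2$ and $\sigma'=\sigma'(|w|)$. By \eqref{sigma},
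\[
\xi:(\Gamma'(w)\xi)\ge\sigma'\,(a^2+b^2/2)\ge\sigma'a|\xi|.
\]
Let $E=z-|z|\hat\xi$. Then $|E|^2|\xi|=2|z|(|z||\xi|-z:\xi)\le2D$, and hence
\[
z:(\Gamma'(w)\xi)\ge|z|\sigma'a-\frac2\delta|E||\xi|\ge\sigma'a-\sigma'(1-|z|)|\xi|-\frac2\delta\sqrt{2D|\xi|}.
\]
Finally, $(1-|z|)|\xi|\le|\xi|-z:\xi\le C_0+D$, by \eqref{phi} and because $\varphi^*\ge0$.
\end{proof}

\subsection{Attainment}

The next estimate sets the gain due to curvature in a thin boundary layer against the oscillation of the data. Functions on $\partial\Omega$ are extended to the collar as constants along normal lines.

\begin{lem}\label{lem:layer}
Let $u$ minimise $\cF$. Let $g\colon\partial\Omega\to\R^N$ and $v\colon\partial\Omega\to[0,1]$ be Lipschitz, and let $0<t<s_0$. Put $\psi:=(tv-s)_+$ in the collar, $\psi:=0$ elsewhere, and $w:=g-u$. Then, with $C=C(\Omega)$,
\begin{multline}\label{layer}
\int_\Omega\psi\big(\sigma(|w|)\Div X-C_0\sigma'(|w|)\big)\dd x\\
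\le Ct\int_{\{v>0\}}\Big(t^2|\nabla v|^2+\delta^{-2}\Phi(t|\nabla g|)+\delta^{-2}\Phi(|f-g|)\Big).
\end{multline}
\end{lem}

\begin{proof}
{\bf Step 1.} Take $z,\zeta,u_j$ from Lemma~\ref{lem:dual} and let $w_j=g-u_j$. Write $\sigma_j=\sigma(|w_j|)$ and $\sigma_j'=\sigma'(|w_j|)$, and set
\[
M_j:=\psi\,\Gamma'(w_j)\nabla g+\Gamma(w_j)\otimes\nabla\psi,\qquad P_j:=\hat w_j\otimes X.
\]
We test \eqref{green} with $\psi\Gamma(w_j)$, whose gradient is $M_j-\psi\Gamma'(w_j)\nabla u_j$, and apply Lemma~\ref{lem:kato}. The sequence $\nabla u_j$ is bounded in $L^1$, so the terms containing $D$ tend to zero by \eqref{extremality} and the Cauchy--Schwarz inequality. Thus
\[
\int_{\partial\Omega}\psi\,\Gamma(w)\cdot\zeta\le\int_\Omega\Big(|M_j|-\psi\sigma_j'|(\nabla u_j)^T\hat w_j|+C_0\psi\sigma_j'\Big)\dd x+o(1).
\]
Next, $M_j:P_j=\psi\sigma_j'\,\hat w_j\cdot(\nabla g\,X)+\sigma_jX\cdot\nabla\psi$. Therefore the divergence theorem for $\psi\sigma_jX$ gives
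\[
\int_{\partial\Omega}\psi\,\sigma(|w|)\ge\int_\Omega\Big(\psi\sigma_j\Div X+M_j:P_j-\psi\sigma_j'|(\nabla u_j)^T\hat w_j|\Big)\dd x.
\]
When we subtract, the terms with $\nabla u_j$ cancel, and we are left with
\begin{equation}\label{layer2}
\int_\Omega\psi(\sigma_j\Div X-C_0\sigma_j')\dd x\le\int_\Omega(|M_j|-M_j:P_j)\dd x+\int_{\partial\Omega}\psi\,\sigma(|w|)(1-\hat w\cdot\zeta)+o(1).
\end{equation}
The left-hand side converges to that of \eqref{layer}.

{\bf Step 2.} We estimate the interior term. We have $M_j=0$ a.e.\ where $\psi=0$ or $w_j=0$. Elsewhere $|P_j|=1$ and $\nabla\psi=X+t\nabla v$. Hence $M_j=\sigma_jP_j+E_j$, where by \eqref{sigma} and $\psi\le t$,
\[
|E_j|\le\sqrt{\sigma_j}\,b,\qquad b:=\frac{2t}\delta|\nabla g|+t|\nabla v|.
\]
Since the Frobenius norm comes from an inner product, $|M_j|\le\sigma_j+E_j:P_j+|E_j|^2/(2\sigma_j)$. Also $|M_j|\le\sigma_j+|E_j|$. It follows that
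\[
|M_j|-M_j:P_j\le\min\{b^2/2,\,2b\}\le C\delta^{-2}\Phi(t|\nabla g|)+Ct^2|\nabla v|^2.
\]
We integrate this over $\{\psi>0\}\subset\{v>0\}\times(0,t)$.

{\bf Step 3.} We estimate the boundary term. At points where $w\ne0$, we claim that
\[
1-\hat w\cdot\zeta\le2|f-g|^2/|w|^2 .
\]
If $f=u$, the right-hand side equals $2$. Otherwise $\zeta=(f-u)/|f-u|$ by \eqref{extremality}, so $|\hat w-\zeta|\le2|f-g|/|w|$, and $1-\hat w\cdot\zeta=|\hat w-\zeta|^2/2$. This proves the claim. As $\sigma(|w|)\le\min\{1,|w|^2/\delta^2\}$, we obtain
\[
\sigma(|w|)(1-\hat w\cdot\zeta)\le2\min\{1,|f-g|^2/\delta^2\}\le C\delta^{-2}\Phi(|f-g|).
\]
Inserting both estimates in \eqref{layer2} proves the lemma.
\end{proof}

\begin{thm}\label{thm:attain}
Let $N\ge1$, let $\varphi$ satisfy \eqref{phi}, and let $u$ be a minimiser of $\cF$. Then $u(x)=f(x)$ for almost every $x\in\partial\Omega$ such that
\begin{equation}\label{criterion}
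H(x)>0\qquad\text{and}\qquad\liminf_{r\to0}r^{-2}\omega_f(x,r)=0.
\end{equation}
\end{thm}

\begin{proof}
Let $x$ satisfy \eqref{criterion} and (F3), and be a Lebesgue point of $f$ and of the trace of $u$. Suppose that $\rho:=|f(x)-u(x)|>0$. As $\delta\to0$, we have $\sigma(\rho)\to1$ and $\sigma'(\rho)\to0$. So we can fix $\delta$ with
\[
\sigma(\rho)H(x)-C_0\sigma'(\rho)\ge H(x)/2.
\]
Fix $b\in(0,1)$. For small $r$ we apply Lemma~\ref{lem:layer} with $t=br^2$, $v(y)=(1-|y-x|/r)_+$ and
\[
g(y)=\frac{\int_{\partial\Omega}(r^2-|y-y'|)_+f(y')\dd y'}{\int_{\partial\Omega}(r^2-|y-y'|)_+\dd y'}.
\]
This averaging preserves constants, so for a.e.\ $y$
\[
|g(y)-f(y)|+r^2|\nabla g(y)|\le C\fint_{\Delta_{r^2}(y)}|f(y')-f(y)|\dd y'.
\]
By Jensen's inequality, the right-hand side of \eqref{layer} is at most
\begin{equation}\label{rhs}
Ct^2r^d\Big(b+\frac{\omega_f(x,r)}{\delta^2br^2}\Big).
\end{equation}

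We turn to the left-hand side. Integration along normal lines gives
\[
\fint_{\Delta_r(x)}\fint_0^t|u(y,s)-u(x)|\dd s\dd y\le\fint_{\Delta_r(x)}|u-u(x)|+Cr^{-d}|Du|\big(\Delta_r(x)\times(0,t)\big),
\]
which tends to zero by the choice of $x$. Likewise $\fint_{\Delta_r(x)}|g-f(x)|\to0$. Thus the mean of $\big||w|-\rho\big|$ over $\Delta_r(x)\times(0,t)$ tends to zero. The function $\psi$ is supported in this box, $\psi\le t$, and $\int_\Omega\psi\ge ct^2r^d$. Since $\sigma$ and $\sigma'$ are bounded and continuous, the left-hand side of \eqref{layer} is at least $c\,t^2r^dH(x)/4$ for small $r$.

We compare this with \eqref{rhs} and let $r\to0$ along a sequence realising the lower limit in \eqref{criterion}. The result is $H(x)\le Cb$ with $C=C(\Omega)$. Since $b$ is arbitrary, this contradicts $H(x)>0$.
\end{proof}

\subsection{Non-attainment}

We first work in a half-space. We construct a divergence-free field with normal part $m$ and tangential part $Z$, whose boundary flux is a given rough unit vector field near the origin. Its norm decreases with depth fast enough to compensate for the curvature of $\partial\Omega$.

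\begin{lem}\label{lem:flux}
For every $L\ge1$ there is $B=B(d,L)>0$ with the following property. Let $e\colon\R^d\to\R^N$ be measurable, with $|e|=1$ and
\begin{equation}\label{rough}
\liminf_{h\to0}\frac{\Lambda_h(e)}h>B.
\end{equation}
Then for every sufficiently small $t_0>0$ there exist $R\in(0,t_0)$ and measurable maps
\[
\zeta\colon\R^d\to\R^N,\qquad(m,Z)\colon\R^d\times(0,\infty)\to\R^N\times\R^{N\times d}
\]
such that:
\begin{itemize}
\item[(i)] $|\zeta|\le1$, $\zeta=e$ on $B_R$, and $\zeta=0$ outside $B_{3t_0}$;
\item[(ii)] $|m|^2+L^2|Z|^2\le1-4Ls$ on $B_{3t_0}\times(0,2t_0)$, and $(m,Z)=0$ outside this set;
\item[(iii)] for every $u\in C^1(\R^d\times[0,\infty))^N$,
\[
\int_{\R^d}\zeta\cdot u(y,0)\dd y=\iint(Z:\nabla_yu-m\cdot\partial_su)\dd y\dd s.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\kappa=1/(4L)$. Below we choose $\varepsilon=\varepsilon(d)\in(0,1)$, then $T=T(d,L)$, and then $B$. Constants $C$ depend only on $d$ and $L$. Let $t_0\le\min\{1/B,\ \varepsilon/(16L)\}$, and put $t_j=2^{-j}t_0$ and $h_j=\kappa t_j/4$ for $j\ge0$.

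{\bf Step 1: localisation.} Choose $R\le h_0/2$ so small that $\Lambda_h(e)\ge Bh$ for $h\le2R$. We will decrease $R$ further in Step 5. Let $\bar e$ be equal to $e$ on $B_R$ and to $0$ elsewhere. Then
\[
1-\bar e(y')\cdot\bar e(y'')\ge\tfrac12\big(1-e(y')\cdot e(y'')\big)\qquad\text{for all }y',y'',
\]
so $\Lambda_h(\bar e)\ge\Lambda_h(e)/2$. If $h\ge2R$, the means of $\bar e$ over balls of radius $h$ have length at most $1/2$, so $W_h[\bar e]\ge3/4$. Hence
\begin{equation}\label{allscales}
\Lambda_h(\bar e)\ge Bh/2\quad\text{for }0<h\le t_0,\qquad W_{h_0}[\bar e]\ge3/4.
\end{equation}
From now on we write $W_j=W_{h_j}[\bar e]$.

{\bf Step 2: averaging.} Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$, $\int\eta=1$, $\eta>0$ on $\overline{B_{1/2}}$ and $|\nabla\eta|^2\le C\eta$. Define
\[
\mu(y,s)=\int\bar e(y-\kappa sx)\,\eta(x)\dd x,\qquad Z^0(y,s)=-\kappa\int\bar e(y-\kappa sx)\otimes x\;\eta(x)\dd x,
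\]
and $V=1-|\mu|^2$. These functions are smooth for $s>0$, and $\partial_s\mu=\Div_yZ^0$. Since $|\bar e|\le1$,
\[
\int|\bar e(y-\kappa sx)-\mu(y,s)|^2\eta(x)\dd x\le V(y,s).
\]
The kernels $x\eta$, $\nabla\eta$ and $\Div(x\eta)$ have mean zero, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{mu}
|Z^0|\le\kappa\sqrt V,\qquad|\nabla_y\mu|+|\partial_s\mu|\le\frac{C\sqrt V}s.
\end{equation}
Moreover, $V=\iint\big(1-\bar e(y-\kappa sx)\cdot\bar e(y-\kappa sx')\big)\eta(x)\eta(x')\dd x\dd x'$. If $t_j/2\le s\le2t_j$, then $h_j/(\kappa s)\in[1/8,1/2]$. Restricting the integral to $|x|,|x'|<h_j/(\kappa s)$, we find $c_1=c_1(d)>0$ with
\begin{equation}\label{VW}
V(\cdot,s)\ge c_1W_j\qquad\text{for }t_j/2\le s\le2t_j.
\end{equation}

{\bf Step 3: the steering fields.} For $j\ge1$, let $U_j>0$ be the first Dirichlet eigenfunction of
\[
-\frac{t_j^2}T\Delta+\varepsilon W_j
\]
on a ball centred at the origin, and let $\lambda_j$ be its eigenvalue. We take the ball so large that $\lambda_j\le2\varepsilon$, and that the distance from $B_1$ to its boundary exceeds $1/k_j$, where $k_j^2=2\varepsilon T/t_j^2$. As $W_j$ is Lipschitz, $U_j$ is of class $C^2$. On $B_1$ we set
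\[
Y_j:=\frac{t_j^2}T\nabla\log U_j,\qquad q_j:=\frac{T|Y_j|^2}{t_j^2}.
\]
The eigenvalue equation becomes
\[
\Div Y_j+q_j=\varepsilon W_j-\lambda_j.
\]
We have $|\Delta U_j|\le k_j^2U_j$. Harnack's inequality and the interior gradient estimate \cite[Theorems 8.20 and 3.9]{GT}, applied on balls of radius $1/k_j$, give $|\nabla\log U_j|\le C(d)k_j$ on $B_1$. That is, $q_j\le2C(d)^2\varepsilon$. We fix $\varepsilon\le c_1/16$ so small that
\begin{equation}\label{divY}
q_j\le1/2\qquad\text{and}\qquad|\Div Y_j|\le1/2.
\end{equation}
This choice does not depend on $T$. By \eqref{allscales},
\[
\lambda_j\ge\min\Big\{\frac{16}{T\kappa^2},\varepsilon\Big\}\Lambda_{h_j}(\bar e)\ge\min\Big\{\frac{16}{T\kappa^2},\varepsilon\Big\}\frac{B\kappa t_j}8.
\]
Once $T$ is fixed, we choose $B$ so that the last expression equals $8Lt_j$. Then
\begin{equation}\label{riccati}
\Div Y_j+q_j\le\varepsilon W_j-8Lt_j.
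\end{equation}
We also put $Y_0=0$ and $q_0=0$. Then \eqref{riccati} holds for $j=0$ too, by \eqref{allscales} and the choice of $t_0$.

Let $\chi_j(s)=\cos^2\big(\frac\pi2\log_2(s/t_j)\big)$ for $t_j/2\le s\le2t_j$, and $\chi_j(s)=0$ otherwise. These $C^1$ functions sum to one on $(0,t_0]$, at most two of them are non-zero at any point, and $s^2|\chi_j'|^2\le C\chi_j$. On $B_1\times(0,t_0]$ we define
\[
Y=\sum_{j\ge0}\chi_j(s)Y_j(y),\qquad q=\sum_{j\ge0}\chi_j(s)q_j(y).
\]
Then $Y(\cdot,t_0)=0$, and \eqref{VW}--\eqref{riccati} imply
\begin{equation}\label{Y}
|\Div_yY|\le\frac12,\qquad\Div_yY\le\frac V{16}-q-4Ls,\qquad\frac{|Y|^2}{s^2}+|\partial_sY|^2\le\frac{Cq}T.
\end{equation}

{\bf Step 4: the field for $s\le t_0$.} Set
\[
m=\mu+\Div_y(\mu\otimes Y)=(1+\Div_yY)\mu+(\nabla_y\mu)Y,\qquad Z=Z^0+\partial_s(\mu\otimes Y).
\]
Both are supported in $B_{t_0}$ for each $s\le t_0$, because $R+\kappa t_0<t_0$, and we extend them by zero. Clearly $\partial_sm=\Div_yZ$. Using $|\mu|\le1-V/2$, \eqref{mu} and \eqref{Y}, we get
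\[
|m|\le1+\Div_yY-\frac V4+C\sqrt{\frac{Vq}T},\qquad L^2|Z|^2\le2L^2\kappa^2V+\frac{Cq}T.
\]
Recall that $2L^2\kappa^2=1/8$. We fix $T$ so large that $C\sqrt{Vq/T}\le(V+q)/16$ and $Cq/T\le q/2$. Then \eqref{Y} yields
\[
|m|\le1-\frac V8-\frac q2-4Ls,\qquad L^2|Z|^2\le\frac V8+\frac q2.
\]
In particular $|m|^2\le|m|$, and the inequality in (ii) follows. Since $|Y|\le Cs$, we have $m(\cdot,s)\to\bar e$ as $s\to0$, when tested against $C^1$ functions.

{\bf Step 5: returning the flux to the boundary.} Let $\mu_0=\mu(\cdot,t_0)=m(\cdot,t_0)$. Then $|\mu_0|\le C(R/t_0)^d$, so we may take $R$ so small that $|\mu_0|\le1/(4L)$. Let $\mu_1(y)=\mu_0(y_1-2t_0,y_2,\dots,y_d)$, which vanishes on $B_{t_0}$.

For $s\le t_0$ we replace $m$ by $m-\mu_1$. For $t_0<s<2t_0$ we put $m=(2-s/t_0)(\mu_0-\mu_1)$, and let $Z$ be the matrix whose first column is
\[
-\frac1{t_0}\int_{y_1-2t_0}^{y_1}\mu_0(\tau,y_2,\dots,y_d)\dd\tau
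\]
and whose other columns vanish. For $s\ge2t_0$ we put $(m,Z)=0$. Then $m$ is continuous in $s>0$, and $\partial_sm=\Div_yZ$ for $s\ne t_0,2t_0$. On the new parts of the support,
\[
|m|^2+L^2|Z|^2\le\tfrac1{16}+\tfrac14\le1-4Ls.
\]
This proves (ii), and $\zeta:=\bar e-\mu_1$ satisfies (i). Finally, (iii) follows by integrating
\[
\frac{\mathrm d}{\mathrm ds}\int m\cdot u\dd y=\int(m\cdot\partial_su-Z:\nabla_yu)\dd y
\]
over $(0,2t_0)$.
\end{proof}

Near any point of $\partial\Omega$ there is a smooth chart, defined on a ball about $0\in\R^d$, in which the surface measure is the Lebesgue measure. To obtain it, start from any chart and replace $y_1$ by the primitive in $y_1$ of the surface density. We fix such a chart, and identify functions supported in it with functions on $\R^d$.

\begin{thm}\label{thm:nonattain}
Let $\varphi(t)=t$. There is $B>0$, depending only on $\Omega$ and the chart, with the following property. If $e\colon\R^d\to\R^N$ is measurable, $|e|=1$, and \eqref{rough} holds, then there is $R>0$ such that $u=0$ is the only minimiser of $\cF$ for every datum
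\[
f=\rho\,e,\qquad0\le\rho\in L^1(\R^d),\qquad\rho=0\text{ outside }B_R.
\]
In particular, \eqref{LGP} has no solution for such $f$ unless $f=0$.
\end{thm}

\begin{proof}
There is $L\ge1$ such that, in normal coordinates near the origin,
\[
|\nabla u|^2\ge|\partial_su|^2+L^{-2}|\nabla_yu|^2,\qquad\mathrm dx=J\dd y\dd s\quad\text{with }J\ge1-Ls.
\]
We apply Lemma~\ref{lem:flux} with this $L$ and with small $t_0$. By (ii) and the Cauchy--Schwarz inequality,
\[
|Z:\nabla_yu-m\cdot\partial_su|\le(1-2Ls)|\nabla u|\le(1-Ls)J|\nabla u|
\]
on the support of $(m,Z)$. Put $k=L\min\{s,2t_0\}$, which is continuous and takes values in $(0,1)$ on $\Omega$. By (iii),
\begin{equation}\label{calib}
\int_{\partial\Omega}\zeta\cdot u\le\int_\Omega(1-k)\dd|Du|
\end{equation}
for $u\in C^1(\overline\Omega)^N$, and by density for $u\in W^{1,1}(\Omega)^N$. It extends to $BV(\Omega)^N$ by (F2), because $u\mapsto\int_\Omega k\dd|Du|$ is lower semicontinuous in $L^1$.

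By (i), $\zeta\cdot f=|f|$. Hence \eqref{calib} gives, for every $u\in BV(\Omega)^N$,
\[
\cF(u)-\cF(0)\ge\int_\Omega k\dd|Du|+\int_{\partial\Omega}\big(|f-u|-\zeta\cdot(f-u)\big)\ge0.
\]
Thus $0$ is a minimiser, and both integrals vanish for any other minimiser $u$. The first shows that $u$ is constant. The second shows that this constant is zero, since $\zeta=f=0$ on an open part of $\partial\Omega$. By (F1), any solution of \eqref{LGP} would minimise $\cF$, which proves the last assertion.
\end{proof}

\section{Particular choices of $f$}\label{sec:particular}

We now check the two criteria for H\"older and Sobolev data. Throughout this section $0<\alpha<1$ and $1\le p<\infty$, and we write
\[
[f]_A^p:=\int_A\int_A\frac{|f(y)-f(y')|^p}{|y-y'|^{d+\alpha p}}\dd y\dd y'.
\]

\begin{prop}\label{prop:regular}
We have $\omega_f(x,r)=o(r^2)$ for a.e.\ $x\in\partial\Omega$ in each of the following cases:
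\begin{itemize}
\item[(a)] $f\in C^{0,\gamma}$ with $\gamma>1/2$;
\item[(b)] $f\in W^{\alpha,p}$ with $\alpha\ge\alpha_n(p)$;
\item[(c)] $f\in C^{0,\gamma}\cap W^{\alpha,p}$ with $p\le2$ and $\alpha\ge\gamma+(1-2\gamma)/p$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a), $\omega_f(x,r)\le Cr^{4\gamma}$. Now let $f\in W^{\alpha,p}$. The functions
\[
G_k(y)=\int_{\Delta_{1/k}(y)}\frac{|f(y)-f(y')|^p}{|y-y'|^{d+\alpha p}}\dd y'
\]
are integrable and decrease to zero a.e. For fixed $k$ and small $r$ we have $[f]^p_{\Delta_{2r}(x)}\le\int_{\Delta_{2r}(x)}G_k$. By Lebesgue's differentiation theorem,
\begin{equation}\label{small}
[f]^p_{\Delta_{2r}(x)}=o(r^d)\qquad\text{for a.e.\ }x.
\end{equation}
At such a point,
\begin{equation}\label{posc}
\fint_{\Delta_r(x)}\fint_{\Delta_{r^2}(y)}|f(y')-f(y)|^p\dd y'\dd y\le Cr^{2\alpha p-d}[f]^p_{\Delta_{2r}(x)}=o(r^{2\alpha p}).
\end{equation}
If $p\ge2$, then $\Phi(a)\le a^2$ and H\"older's inequality give $\omega_f=o(r^{4\alpha})$. If $p\le2$, then $\Phi(a)\le a^p$ gives $\omega_f=o(r^{2\alpha p})$. This proves (b), except when $n=2$ and $p<2$.

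In that case, cover $\Delta_r(x)$ by arcs $I_i\subset\Delta_{2r}(x)$ of length comparable to $r^2$ and with bounded overlap, such that each $\Delta_{r^2}(y)$ with $y\in\Delta_r(x)$ lies in one of them. Since $\alpha>\frac1p-\frac12$, the space $W^{\alpha,p}(0,1)$ embeds in $L^2(0,1)$ \cite{DPV}. By scaling,
\[
\int_{I_i}\Big|f-\fint_{I_i}f\Big|^2\le C(r^2)^{1+2\alpha-2/p}\,[f]_{I_i}^2.
\]
We sum over $i$, using $p\le2$ and \eqref{small}, and obtain
\[
\omega_f(x,r)\le\frac Cr\,r^{2+4\alpha-4/p}\,[f]^2_{\Delta_{2r}(x)}=o(r^{1+4\alpha-2/p}).
\]
The exponent is at least $2$ precisely when $\alpha\ge\frac14+\frac1{2p}$.

In case (c), we have $|f(y')-f(y)|^2\le Cr^{2\gamma(2-p)}|f(y')-f(y)|^p$ for $y'\in\Delta_{r^2}(y)$. So \eqref{posc} gives $\omega_f=o(r^{2\alpha p+2\gamma(2-p)})$, and again the exponent is at least $2$.
\end{proof}

For the examples, set $\gamma_2:=1/4$, and $\gamma_n:=0$ for $n\ge3$.

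\begin{prop}\label{prop:rough}
Let $\gamma_n<\gamma\le1/2$ and $B>0$. There is $\theta\in C^{0,\gamma}(\R^d)$ such that $e=(\cos\theta,\sin\theta)$ satisfies \eqref{rough}, and $\theta\in W^{\alpha,p}(B_1)$ whenever $\alpha<\gamma+(1-2\gamma)/p$.
\end{prop}

\begin{proof}
Fix a non-zero $\beta\in C_c^\infty(B_1)$ with $0\le\beta\le1$. For large constants $K$ and $A$, to be chosen in this order, put
\[
r_j=K^{-j},\qquad a_j=Ar_j^\gamma,\qquad\ell_j=4r_j^{1-(1-2\gamma)/d}\qquad(j\ge1).
\]
Then $4r_j\le\ell_j\le4$ and $(\ell_j/r_j)^d=4^dr_j^{2\gamma-1}$. We define
\[
\theta=\sum_{j\ge1}\theta_j,\qquad\theta_j(y)=a_j\sum_{k\in\ell_j\mathbb Z^d}\beta\Big(\frac{y-k}{r_j}\Big).
\]

{\bf Step 1: regularity.} We have $|\theta_j|\le Ar_j^\gamma$ and $|\nabla\theta_j|\le CAr_j^{\gamma-1}$. Splitting the series at $r_j\approx|y-y'|$ shows that $\theta\in C^{0,\gamma}$. The support of $\theta_j$ meets $B_1$ in a set of measure at most $Cr_j^{1-2\gamma}$. Interpolation between $L^p$ and $W^{1,p}$ therefore gives
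\[
\|\theta_j\|_{W^{\alpha,p}(B_1)}\le CAr_j^{\gamma-\alpha+(1-2\gamma)/p},
\]
which is summable in the stated range.

{\bf Step 2: a lower bound for $W_h[e]$.} Let $D=B_{r_j}(k)$ with $k\in\ell_j\mathbb Z^d$. The root mean square of $\theta_j(y')-\theta_j(y'')$ over $D\times D$ equals $c_0a_j$, where $c_0=c_0(\beta)\in(0,1]$. The oscillation of $\theta-\theta_j$ on $D$ is at most
\[
CAr_j\sum_{i<j}r_i^{\gamma-1}+A\sum_{i>j}r_i^\gamma\le Ca_j\sum_{i\ge1}\big(K^{-i(1-\gamma)}+K^{-i\gamma}\big).
\]
We fix $K$, independently of $A$, so that this is at most $c_0a_j/2$. For large $j$, the oscillation of $\theta$ on $D$ is then at most $2a_j\le1$, and so
\[
\fint_D\fint_D\big(1-e(y')\cdot e(y'')\big)\ge\frac14\fint_D\fint_D|\theta(y')-\theta(y'')|^2\ge\frac{c_0^2a_j^2}{16}.
\]
If $2r_j<h\le2Kr_j$ and $y\in D$, then $D\subset B_h(y)$. Consequently,
\begin{equation}\label{Wlower}
W_h[e]\ge c\,a_j^2\qquad\text{on }D,
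\end{equation}
with $c>0$ independent of $A$ and $j$.

{\bf Step 3: a lower bound for $\Lambda_h(e)$.} Let $Q$ be the cube of side $\ell_j$ concentric with $D$. For a smooth function $v$, denote its means over these sets by $v_D$ and $v_Q$. Applying Poincar\'e's inequality to the concentric balls of radii $2^ir_j\le\ell_j/2$ and to $Q$, we get
\[
|v_D-v_Q|\le C\sum_{i\ge0,\ 2^ir_j\le\ell_j}(2^ir_j)^{1-d/2}\,\|\nabla v\|_{L^2(Q)}.
\]
Together with Poincar\'e's inequality on $Q$, this gives
\[
\int_Qv^2\le C\Big(\frac{\ell_j}{r_j}\Big)^d\int_Dv^2+C\,\Pi_j\,r_j^2\int_Q|\nabla v|^2,\qquad
\Pi_j=\begin{cases}(\ell_j/r_j)^2&\text{if }d=1,\\(\ell_j/r_j)^d\log^2(\ell_j/r_j)&\text{if }d\ge2.\end{cases}
\]
Since $\gamma>\gamma_n$, we have $r_j\Pi_j\to0$ in both cases. We now use \eqref{Wlower} and sum over the cubes $Q$, which tile $\R^d$. For $2r_j<h\le2Kr_j$, the result is
\[
\int_{\R^d}v^2\le\frac1{r_j}\Big(\frac C{A^2}+o(1)\Big)\int_{\R^d}\big(h^2|\nabla v|^2+W_h[e]\,v^2\big),
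\]
where $C$ is independent of $A$, and $o(1)\to0$ as $j\to\infty$, uniformly in $v$. Every small $h$ lies in one of these ranges. Hence $\liminf_{h\to0}\Lambda_h(e)/h\ge A^2/(2KC)$, which exceeds $B$ for large $A$.
\end{proof}

We can now put the pieces together.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain with $H>0$ a.e.\ on $\partial\Omega$, and let $N\ge2$. Problem \eqref{LGP} has a solution
\begin{itemize}
\item[(a)] for every $f\in C^{0,\gamma}(\partial\Omega)^N$, where $0<\gamma\le1$, if and only if $\gamma>1/2$;
\item[(b)] for every $f\in W^{\alpha,p}(\partial\Omega)^N$ if and only if $\alpha\ge\alpha_n(p)$, with $\alpha_n(p)$ given by \eqref{threshold};
\item[(c)] for every $f\in(C^{0,\gamma}\cap W^{\alpha,p})(\partial\Omega)^N$, where $\gamma_n<\gamma\le1/2$ and $p\le2$, if and only if $\alpha\ge\gamma+(1-2\gamma)/p$.
\end{itemize}
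In the positive cases, every minimiser of $\cF$ attains $f$, for every $\varphi$ satisfying \eqref{phi}. In the negative cases, there is a non-zero H\"older continuous datum in the given class for which $u=0$ is the only minimiser of $\cF$ with $\varphi(t)=t$. This last statement needs no assumption on $H$.
\end{thm}

\begin{proof}
The positive statements follow from (F1), Theorem~\ref{thm:attain} and Proposition~\ref{prop:regular}.

For the negative ones, take $B$ from Theorem~\ref{thm:nonattain}. Given $\gamma\in(\gamma_n,1/2]$, take $\theta$ from Proposition~\ref{prop:rough}, and let $e=(\cos\theta,\sin\theta,0,\dots,0)$. Let $R$ be given by Theorem~\ref{thm:nonattain}, and choose a non-zero $\rho\in C_c^\infty(B_R)$ with $\rho\ge0$. The datum $f=\rho e$ belongs to $C^{0,\gamma}$, and to $W^{\alpha,p}$ whenever $\alpha<\gamma+(1-2\gamma)/p$. For this datum, $u=0$ is the only minimiser of $\cF$.

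This proves (c), and the choice $\gamma=1/2$ proves (a). Finally, (b) follows from
\[
\sup_{\gamma_n<\gamma\le1/2}\Big(\gamma+\frac{1-2\gamma}p\Big)=\alpha_n(p).\qedhere
\]
\end{proof}

\begin{remark}
For $\varphi(t)=\sqrt{1+t^2}-1$, minimisers of $\cF$ are unique up to additive constants \cite{BS13}. In the positive cases of Theorem~\ref{thm:main} the minimiser is therefore unique, and has the prescribed trace. We do not prove that the exponents are sharp for this integrand. The proof of Theorem~\ref{thm:nonattain} relies on the fact that, for the total variation, a constant map is compatible with every dual field of norm at most one.
\end{remark}

\end{document}
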